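\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{The minimum time for flexible quantum state transfer\\ between atoms in a coupled-cavity array}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study two atoms that interact one after the other with cavities $s$ and $r$ of a uniform array of $N$ cavities with hopping rate $A$, keeping all the normal modes. For almost all pairs $(s,r)$, we prove that the shortest time in which a qubit can be transferred with vanishing error is asymptotically $(2N-|r-s|)/2A$. Closer atoms therefore need more time. The limit is attained with two weak pulses on each atom, and the error can be made smaller than any power of $1/N$. The lower bound allows couplings and detunings of any shape and strength. If the atoms are at least half the array apart, it also allows them to interact simultaneously. A second protocol has fidelity exactly one for every $N$, $s$ and $r$, in a time linear in $N$. Under weak dissipation with equal atomic and cavity decay rates, we obtain the optimal fidelity to first order. We also bound the effect of errors in the execution.
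\end{abstract}

\section{Introduction}

A quantum processor must be able to move an unknown state between its registers before decoherence destroys it. A channel shared by many registers should also be \emph{flexible}: any two of them should be able to use it while acting only on their own sites. Arrays of coupled cavities suit this task, because an atom can be coupled to any chosen cavity and addressed separately.

Yabu-uti and Roversi \cite{YR} proposed a flexible protocol for such an array. The sender swaps its state into one normal mode, and afterwards the receiver extracts it. The transfer is perfect once the other modes are discarded. However, the mode spacing is $O(A/N)$ and the coupling to a mode is typically of order $g/\sqrt N$. Discarding the other modes thus requires $g\ll A/\sqrt N$ and a time $T\gg N/A$. Related weak-coupling schemes for spin chains \cite{Wojcik,Yao,Paganelli} also trade time for accuracy.

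Much more is known when the two parties are at the ends of the channel. Engineered chains transfer perfectly \cite{Christandl} and obey a sharp speed limit \cite{Yung}. On a uniform chain, wave packets \cite{OL} launched and caught by time-dependent couplings \cite{Cirac,Haselgrove} reach high fidelity in about the time of flight $N/2A$. Kay \cite{Kay} obtained perfect transfer through a fixed system by controlling two couplings, and numerical time certificates for boundary-controlled chains are given in \cite{Naceur}. Recently, Deng \emph{et al.}\ \cite{Deng} gave a general criterion for exact transfer through a multimode channel. For nodes at the ends of a dispersionless line, they found a sharp limit of three transit times for exact transfer with bounded couplings.

An atom in the interior of the array radiates equally in both directions, and it can absorb a travelling packet completely only if the packet arrives from both sides. The fast end-to-end protocols then do not apply. To our knowledge, the optimal time for flexible transfer has not been determined. The light cone \cite{LR} gives only $T\gtrsim|r-s|/2A$.

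In this paper we show that, for atoms interacting one at a time as in \cite{YR}, the optimal time is
\begin{equation}\label{eq:Tstar}
T_*=\frac{2(N+1)-|r-s|}{2A},
\end{equation}
up to $O(N^{2/3}/A)$ and for all but a vanishing fraction of the pairs. This is the time of flight of a photon that leaves the sender \emph{away} from the receiver, is reflected at both ends, and reaches the receiver from behind. Section~\ref{sec:model} sets up the model. Section~\ref{sec:comm} gives a protocol that attains \eqref{eq:Tstar} and another that has no error at all. Section~\ref{sec:limit} proves the matching lower bound. Dissipation and execution errors are treated in sections~\ref{sec:loss} and~\ref{sec:err}.

\section{Coupled cavities system}\label{sec:model}

We set $\hbar=A=1$, take $s<r$ without loss of generality, and write
\[
M=N+1,\qquad a=s,\qquad d=r-s,\qquad b=M-r .
\]
Thus $a$ and $b$ are the distances from the atoms to their ends of the array, $a+d+b=M$, and $2T_*=2M-d=d+2a+2b$. In the frame rotating at the cavity frequency, the Hamiltonian is
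\begin{equation}
H=\sum_{n=1}^{N-1}(\hat a_n^\dagger\hat a_{n+1}+\hat a_{n+1}^\dagger\hat a_n)
+\sum_{j=s,r}\left(-\delta_j\sigma_{j+}\sigma_{j-}+g_j\hat a_j^\dagger\sigma_{j-}+\bar g_j\hat a_j\sigma_{j+}\right).
\end{equation}
A \emph{protocol} consists of bounded measurable couplings $g_j(t)\in\mathbb C$ and detunings $\delta_j(t)\in\mathbb R$ on $[0,T]$. Their size may depend on $N$ in any way. The protocol is \emph{sequential} if $g_r=0$ before some time $t_1$ and $g_s=0$ after it. Initially the field is in the vacuum and atom $r$ is in its ground state.

The state without excitations does not evolve. With one excitation, the photon amplitudes $\psi=\sum_n\psi_n\ket n$ and the atomic amplitudes $c_j$ obey
\begin{equation}\label{eq:motion}
i\dot\psi=H_C\psi+u_s\ket s+u_r\ket r,\qquad
i\dot c_j=-\delta_jc_j+\bar g_j\psi_j,\qquad u_j=g_jc_j .
\end{equation}
Here $(H_C\psi)_n=\psi_{n-1}+\psi_{n+1}$ and $\psi_0=\psi_M=0$. We call $u_j$ the \emph{source} at site $j$. The normal modes of $H_C$ have frequencies and amplitudes
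\begin{equation}
\beta_q=2\cos k_q,\qquad S(n,q)=\sqrt{2/M}\,\sin(nk_q),\qquad k_q=q\pi/M,\quad 1\le q\le N .
\end{equation}
The transfer amplitude is $f=c_r(T)$ when $c_s(0)=1$. After a known phase is corrected, the fidelity of the receiver's state, averaged over the Bloch sphere, is \cite{Bose}
\begin{equation}\label{eq:F}
\bar F=\tfrac12+\tfrac13|f|+\tfrac16|f|^2 .
\end{equation}

We call a quantity \emph{negligible} if it is $O(M^{-n})$ for every $n$, uniformly in the positions and protocols under consideration. Three elementary facts will be used.

\emph{Light cone.} Suppose that the excitation starts in the atom or the cavity at site $j$. Weight the amplitudes at distance $n$ from $j$ by $e^{\lambda n}$, giving each atom the weight of its cavity. The weighted Hamiltonian has an anti-Hermitian part of norm at most $2\sinh\lambda$. Every amplitude at distance $n$ is therefore at most $e^{2|t|\sinh\lambda-\lambda n}$. For $\lambda=M^{-1/3}$ and $|t|\le2M$, this is
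\begin{equation}\label{eq:cone}
O\big(\exp[-(n-2|t|)M^{-1/3}]\big).
\end{equation}
The same bound holds in an infinite array.

\emph{Integrals of a source.} Since $u_j=i\dot\psi_j-\psi_{j-1}-\psi_{j+1}$, an integration by parts over an interval $I\subset[0,T]$ gives, for any Lipschitz function $B$,
\begin{equation}\label{eq:weak}
\Big|\int_Iu_jB\,dt\Big|\le2(1+T)\,\sup_{t\in I,\ |n-j|\le1}|\psi_n|\;\sup_I\big(|B|+|\dot B|\big).
\end{equation}
This is why our lower bound needs no restriction on the strength of the controls.

\emph{From a source to a coupling.} We use the inversion of \cite{Haselgrove,Deng}. Let only atom $j$ be coupled. Prescribe a source $u$, and let $\psi$ be the field that it creates from the vacuum. While $\|\psi\|<1$, put
\begin{equation}\label{eq:invert}
c_j=\sqrt{1-\|\psi\|^2},\qquad g_j=u/c_j,\qquad \delta_j=\re(\bar u\psi_j)/c_j^2 .
\end{equation}
These functions solve \eqref{eq:motion}, because
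\begin{equation}\label{eq:flux}
\frac{d}{dt}\|\psi\|^2=2\re(\bar u\,i\psi_j).
\end{equation}
Reversing time and conjugating the amplitudes and couplings turns an emission into an absorption.

\section{Quantum communication}\label{sec:comm}

\subsection{Two pulses on each atom}

For $|\omega|<2$, write $\omega=2\cos k$ with $0<k<\pi$, and let $z=e^{-ik}$ and $v=2\sin k$. Multiplying a signal of frequency $\omega$ by $z^\ell$ propagates it over $\ell$ sites, and $v$ is the group speed. At $\omega=\beta_q$ we have $z^{2M}=1$, so
\[
2i\sin(sk_q)=z^{-a}(1-z^{2a}),\qquad 2i\sin(rk_q)=-z^{r}(1-z^{2b}).
\]
Since $r+d+2b=2M-a$, every mode satisfies
\begin{equation}\label{eq:cancel}
S(s,q)\,(1-z^{2b})+S(r,q)\,z^{d+2b}(1-z^{2a})=0 .
\end{equation}
This identity suggests the protocol. The sender emits two pulses, separated by the round trip between the \emph{receiver} and its end of the array. The receiver removes the whole field with two pulses, separated by the round trip between the \emph{sender} and its end. Cancellation by delayed copies of a pulse is familiar from input shaping \cite{Smith}. What must be checked is that an atom holding one excitation can supply these sources in the presence of dispersion and echoes.

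\begin{theorem}\label{th:fast}
Fix $p>0$ and $0<\varepsilon\le1/3$. For all sufficiently large $M$, there is a sequential protocol with $1-|f|\le M^{-p}$ and $\max|g_j|=o(1)$ in each of the following cases.
\begin{enumerate}
\item[(i)] If $a,b,d,|a-b|\ge M^{1/3+\varepsilon}$, it takes a time $T\le T_*+M^{1/3+\varepsilon}$, with real couplings and zero detunings.
\item[(ii)] For every pair with $d\ge M^{0.99}$, it takes a time $T\le T_*+M^{0.99}$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Parameters.} We choose a carrier $k_0$, with corresponding values $\omega_0,z_0,v_0$, a pulse width $w$, and a small number $\nu$. Put $\Lambda=\ln M$. Call a length \emph{short} if it is at most $\nu w$, and \emph{long} if it is at least $\Lambda^2w$.

In case (i), take $k_0=\pi/2$, $w=M^{1/3+\varepsilon/2}$, $\nu=M^{-\varepsilon/2}$ and $\rho=1$. Then $a$, $b$ and $|a-b|$ are long.

In case (ii), take $\nu=M^{-0.05}$. The four intervals $(\nu w,\Lambda^2w)$ with $w=M^{0.6},M^{0.7},M^{0.8},M^{0.9}$ are disjoint. Hence, for one of these widths, each of $a,b,|a-b|$ is either short or long. Next, with $h=M^{-0.01}$, choose $k_0\in[\pi/2,\pi/2+h]$ such that
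\begin{equation}\label{eq:carrier}
|\sin k_0a|,\ |\sin k_0b|,\ |\cos k_0(a-b)|\ \ge\ h/30 .
\end{equation}
This is possible because a condition involving a length $\ell\ge1$ excludes at most $\ell h/\pi+2$ intervals, each of length at most $\pi h/30\ell$. Their total length is less than $8h/30$. Put $\rho=(h/30)^4$.

In both cases, $\nu\Lambda^J=o(\rho)$ for every fixed $J$.

\emph{Pulses.} Let $x=w(\omega-\omega_0)$. Fix a smooth, even, real function $\zeta$ that equals $1$ on $[-\frac12,\frac12]$ and is supported in $[-1,1]$. For a function $\mu(\omega)$, define
\[
P[\mu](t)=\frac{w}{\sqrt{2\pi}}\int\mu(\omega)\zeta(\omega)\,e^{-x^2/2}e^{-i\omega t}\,d\omega .
\]
Call $\mu$ \emph{slow} if $|\partial_x^n\mu|\le C_n[\nu(1+x^2)]^n$ on $|\omega|\le1$ for all $n\ge0$, with $C_n$ independent of $M$. Products of slow functions are slow. The functions $\zeta$, $1/v$, and $z^\ell$ with $|\ell|\le4\nu w$ are slow. So is the dispersion factor
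\begin{equation}\label{eq:disp}
z^\ell e^{-i\ell(\omega-\omega_0)/v_0},\qquad|\ell|\le2M .
\end{equation}
Indeed, the first $x$-derivative of its phase is $O(M|x|/w^2)$, and the $n$th is $O(M/w^n)$ for $n\ge2$. This suffices in case (ii), where $M/w^2\le\nu^2$. In case (i) we have $k''(\omega_0)=0$. The first two derivatives are then $O(Mx^2/w^3)$ and $O(M|x|/w^3)$, and $M/w^3=\nu^3$.

Let $G(t)=e^{-t^2/2w^2}$. For slow $\mu$ and any fixed integer $J\ge2$,
\begin{equation}\label{eq:pulse}
P[\mu](t)=e^{-i\omega_0t}G(t)\Big[\mu(\omega_0)+O\big(\nu(1+|t|/w)^J\big)\Big]+O\big(\nu^J(1+|t|/w)^{-2}\big).
\end{equation}
To see this, expand $\mu\zeta$ in $x$ to degree $J$. The term of degree $n$ contributes $O(\nu^n)$ times $G$ times a Hermite polynomial in $t/w$. The remainder and its first two derivatives are bounded by $\nu^J$ times a polynomial in $|x|$. Two integrations by parts then give the last term of \eqref{eq:pulse}.

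Since $J$ is arbitrary, $P[\mu]$ is negligible for $|t|\ge\Lambda w$, both pointwise and in $L^1$. By \eqref{eq:disp}, $P[z^\ell\mu]$ also has the form \eqref{eq:pulse}, with the envelope centred at $\ell/v_0$ and the coefficient $z_0^\ell\mu(\omega_0)$.

\emph{The sources.} Before normalization, we take
\begin{equation}\label{eq:sources}
u_s=P[1-z^{2b}],\qquad u_r=P[z^{d+2b}(1-z^{2a})].
\end{equation}
With $T_0=(2M-d)/v_0$, we restrict them respectively to the windows
\[
[-\Lambda w,\ 2b/v_0+\Lambda w],\qquad[(d+2b)/v_0-\Lambda w,\ T_0+\Lambda w].
\]
The restriction has a negligible effect on the field. The windows are disjoint, so the protocol is sequential. Its duration $T_0+2\Lambda w$ obeys the stated bounds, because $v_0=2$ in case (i) and $v_0=2-O(M^{-0.02})$ in case (ii).

Let $t_1$ be the end of the first window. By \eqref{eq:cancel}, the two sources together leave a negligible field. Thus the field $\psi$ created by $u_s$ agrees at $t_1$, up to a negligible vector, with the field $\chi$ that $u_r$ would absorb exactly.

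\emph{The emission rate.} The propagator of the infinite array is $Q_\tau(y)=(-i)^{|y|}J_{|y|}(2\tau)$, where $J_{|y|}$ is a Bessel function. The method of images gives
\[
\bra se^{-iH_C\tau}\ket s=\sum_{n\in\mathbb Z}\big[Q_\tau(2nM)-Q_\tau(2a+2nM)\big].
\]
Time differences within the first window satisfy $2\tau\le2b+d$. The terms with $n\ne0$ involve distances of at least $2b+2d$, so their sum is negligible by \eqref{eq:cone}. We also have the standard integral $\int_0^\infty Q_\tau(y)e^{i\omega\tau}d\tau=z^{|y|}/v$, which converges uniformly on $|\omega|\le1$. Hence, in the first window and up to a negligible term,
\[
i\psi_s=P\big[(1-z^{2a})(1-z^{2b})/v\big].
\]

The source $u_s$ is negligible outside the intervals $|t-t_c|\le\Lambda w$ centred at $t_c=0$ and, if $b$ is long, at $t_c=2b/v_0$. Pulses separated by a short length share one envelope, and pulses separated by a long length have negligible overlap. In each interval, \eqref{eq:flux} and \eqref{eq:pulse} therefore give
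\begin{equation}\label{eq:rate}
\frac d{dt}\|\psi\|^2=\frac2{v_0}G(t-t_c)^2\big[C+O(\nu\Lambda^J)\big]+O(\nu^J),
\end{equation}
with $C$ as follows.
\begin{center}
\begin{tabular}{lll}
\hline
Lengths & $t_c=0$ & $t_c=2b/v_0$\\
\hline
$a,b,|a-b|$ long & $1$ & $1$\\
$a,b$ long, $|a-b|$ short & $1$ & $2\cos^2k_0(a-b)$\\
$a$ short, $b$ long & $2\sin^2k_0a$ & $2\sin^2k_0a$\\
$a$ long, $b$ short & $4\sin^2k_0b$ & \\
$a,b$ short & $8\sin^2k_0a\,\sin^2k_0b$ & \\
\hline
\end{tabular}
\end{center}
Only the first row occurs in case (i). By \eqref{eq:carrier}, we always have $C\ge\rho$.

Put $Z=\|\psi(t_1)\|^2$. For $|t|\le\Lambda w$, the integral $\int_t^{t+w/\Lambda}G^2$ is at least a constant times $(w/\Lambda)G(t)^2$. Integrating \eqref{eq:rate} shows that $Z\ge1$ and that, throughout the window,
\[
Z-\|\psi(t)\|^2\ge c\,\frac{\rho w}{\Lambda}\,|u_s(t)|^2-O(M\nu^J)
\]
with a constant $c>0$. Let $\eta=M^{-p-1}$, and fix $J$ so large that the last term is $o(\eta)$. The normalized source $u_s/\sqrt{Z+\eta}$ then creates a field whose norm stays below one. Equation \eqref{eq:invert} realizes it with
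\[
g_s=\frac{u_s}{\sqrt{Z+\eta-\|\psi\|^2}},\qquad|g_s|^2\le\frac{\Lambda}{c\rho w}=o(1).
\]

\emph{The absorption.} We have
\[
\overline{u_r(T_0-t)}=P[\mu_0(1-z^{2a})](t),\qquad\mu_0=-z^{-(2M-d)}e^{i\omega T_0}.
\]
The function $\mu_0$ is slow and has modulus one, so it does not change $C$. After reflecting the array, the preceding argument applies with $a$ and $b$ exchanged. It gives controls for atom $r$ under which the final state $c_r=1$, evolved backwards to $t_1$, has the field $\chi(t_1)/\sqrt{Z'+\eta}$, where $Z'=\|\chi(t_1)\|^2$. Therefore
\[
f=\frac{\langle\chi(t_1),\psi(t_1)\rangle}{\sqrt{(Z+\eta)(Z'+\eta)}}=1-O(\eta).
\]

In case (i), the symmetry $z(-\omega)=-\overline{z(\omega)}$ makes each source real up to a constant phase, which may be dropped. A real source at site $j$ gives an imaginary $\psi_j$. Hence $g_j$ is real and $\delta_j=0$ in \eqref{eq:invert}.
\end{proof}

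\subsection{Transfer without any error}

At the price of a constant factor in time, the single-mode protocol of \cite{YR} can be made exact for all sizes and positions. We use a source whose spectrum vanishes at every unwanted mode. Such sources were constructed for equally spaced modes in \cite{Deng}. Here the spacing shrinks to order $N^{-2}$ at the band edges, but a time of order $N$ still suffices.

\begin{theorem}\label{th:exact}
For every $N\ge2$ and all $s<r$, there is a sequential protocol with $|f|=1$, $T=118M$ and $0\le g_j\le2/\sqrt M$.
\end{theorem}

\begin{proof}
\emph{Choice of the mode.} Average $\prod_{n=1,s,r}(1-\cos2nk_q)$ over $q=0,\dots,M-1$. The single cosines average to zero, and products of two have nonnegative averages. The product of all three averages to one quarter of the number of sign choices with $1\pm s\pm r\equiv0\pmod M$. There are at most two such choices, because $M\ge3$ prevents a choice and its opposite from both occurring. The total average is thus at least $1/2$, and some $q$ satisfies
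\begin{equation}\label{eq:goodq}
|\sin k_q\,\sin sk_q\,\sin rk_q|\ge1/4 .
\end{equation}
Put $\Omega_l=\beta_l-\beta_q$. Concavity of the sine gives
\begin{equation}\label{eq:gaps}
|\beta_l-\beta_{l'}|\ge|k_l-k_{l'}|(\sin k_l+\sin k_{l'}).
\end{equation}

\emph{A positive pulse.} We construct a probability density $Y$ on $[0,59M]$ whose transform $\hat Y(\omega)=\int Ye^{i\omega t}dt$ vanishes at every $\Omega_l$ with $l\ne q$.

At most $0.08M$ modes have $\sin k_l<1/8$. For each of them, $|\Omega_l|\ge1/32$ by \eqref{eq:goodq} and \eqref{eq:gaps}. The uniform density on $[0,2\pi/|\Omega_l|]$ has the required zero, and the convolution of all these densities is supported in $[0,17M]$.

The other frequencies, including $\beta_q$, are separated by at least $\pi/4M$. We treat them by a diagonal-dominance argument in the style of Ingham \cite{Ingham}. Let $y$ be the symmetric triangular density on $[0,14M]$, so that $|\hat y(\omega)|\le4/(7M\omega)^2$. Over any set of frequencies separated by $\pi/4M$ from each other and from zero, the sum of $|\hat y|$ is at most $64/147<1/2$. Let $\mathcal O$ consist of the numbers $\pm\Omega_l$ for the remaining modes with $l<q$. By a Neumann series in $\ell^1$, the system
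\[
\hat y(\omega)+\sum_{\omega'\in\mathcal O}x_{\omega'}\hat y(\omega-\omega')=0,\qquad\omega\in\mathcal O,
\]
has a unique solution, and $\sum|x_\omega|<1$. Uniqueness implies $x_{-\omega}=\bar x_\omega$. Hence $y(t)(1+\sum x_\omega e^{-i\omega t})$ is nonnegative and nonzero, and its transform vanishes on $\mathcal O$. Normalize it, and do the same for $l>q$.

Let $Y$ be the convolution of all these densities with one more copy of $y$. Its support has length at most $17M+3\cdot14M=59M$.

\emph{The couplings.} With $R(t)=\int_t^\infty Y$, we claim that
\begin{equation}\label{eq:tail}
Y(t)^2\le\frac{2R(t)}{(7M)^2},\qquad
\Big|\int_t^\infty Ye^{i\Omega t'}dt'\Big|^2\le\frac{8R(t)}{(7M\Omega)^2}.
\end{equation}
For a translate of $y$, let $y_*$ be its supremum over $[t,\infty)$. Its slope is at most $(7M)^{-2}$ in modulus, so $y_*^2\le2(7M)^{-2}\int_t^\infty y$. An integration by parts bounds its oscillatory integral by $2y_*/|\Omega|$. Since $Y$ is an average of such translates, \eqref{eq:tail} follows from Jensen's inequality.

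In the frame rotating at $\beta_q$, take $u_s=Y/|S(s,q)|$. Mode $q$ then has an imaginary amplitude of modulus $1-R$. Using $\hat Y(\Omega_l)=0$ and \eqref{eq:goodq}--\eqref{eq:tail}, the population of all other modes is at most
\[
\frac{8R}{(7M)^2}\sum_{l\ne q}\frac{S(s,l)^2}{S(s,q)^2\Omega_l^2}
\le\frac{8R}{(7M)^2}\,\frac{M^2}{3\sin^2k_q\sin^2sk_q}\le\frac{128}{147}R\le\frac78R .
\]
Thus $1-\|\psi\|^2\ge R/8$. While $R>0$, equation \eqref{eq:invert} gives $g_s^2\le128/(49M)$ and $|\delta_s+\beta_q|\le\sqrt7\,g_s$. When $R$ reaches zero, the excitation is entirely in mode $q$, and we switch the coupling off. The same construction for site $r$, reversed in time, moves the excitation to the receiver.
\end{proof}

\section{Minimum communication time}\label{sec:limit}

We now show that Theorem~\ref{th:fast} cannot be improved for typical positions. Some positions must be excluded. For example, if $a=b$ then $S(s,q)+S(r,q)z^M=0$, so one pulse on each atom, a time $M/2$ apart, already empties the array. To measure the distance from such resonances, define
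\[
D_m=\min\Big\{\operatorname{dist}\Big(\frac{n_1s+n_2r}{M},\mathbb Z\Big):\ n_1,n_2\in\mathbb Z_{\ge0},\ 1\le n_1+n_2\le m\Big\}.
\]

\begin{theorem}\label{th:limit}
For a sequential protocol of duration $T$, put $\Delta=\min(d,\,2T_*-2T)$. For an arbitrary protocol, put $\Delta=\min(d,\,2T_*-2T,\,3d-2T)$. If $\Delta\ge12M^{2/3}$ and $m=\lfloor4M/\Delta\rfloor$, then
\begin{equation}\label{eq:limit}
|f|\le1-\frac1{32}\Big(\frac{D_m}{m}\Big)^3+\text{a negligible term}.
\end{equation}
\end{theorem}

The proof has three steps. We write $f$ as the overlap of an emitted field and an absorbed field. We then place these fields in two subspaces that do not depend on the shape of the controls. Finally, we bound the angle between the subspaces. Throughout, $L=M^{2/3}$, and $T\le M$ by hypothesis.

\subsection{The amplitude as an overlap}

We show that, for suitable times $t_S$ and $t_R$ and up to a negligible term,
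\begin{equation}\label{eq:overlap}
f=\langle\xi_r,\xi_s\rangle,\quad
\xi_s=-i\!\int_0^{t_S}\!u_se^{-iH_C(t_R-t)}\ket s\,dt,\quad
\xi_r=i\!\int_{t_R}^T\!u'_re^{-iH_C(t_R-t)}\ket r\,dt .
\end{equation}
Both vectors will have norm at most one, again up to a negligible term. Here $u_s$ is the source of the true solution. The source $u'_r$ belongs to the solution that ends with $c_r(T)=1$ and evolves with $g_s$ set to zero. We denote the field of this second solution by $\chi$, so that $\xi_r=\chi(t_R)$ and $\|\xi_r\|\le1$.

For a sequential protocol, all of this holds exactly with $t_S=t_R=t_1$.

For an arbitrary protocol, put $\theta=d/2-L$. By \eqref{eq:cone}, propagation between the immediate neighbourhoods of $s$ and $r$ is negligible over times up to $\theta$. If $T\le\theta$, then $f$ is negligible and \eqref{eq:limit} holds. Otherwise take $t_R=\theta$ and $t_S=T-\theta$. The hypothesis $3d-2T\ge12L$ implies $t_S\le2\theta$.

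Differentiating the inner product of the two solutions gives the exact formula
\[
f=-i\int_0^Tu_s\bar\chi_s\,dt .
\]
For $t\ge t_S$, the field $\chi$ is negligible at $s$ and its neighbours, and hence so is $\dot\chi_s$. By \eqref{eq:weak}, this part of the integral is negligible. For $t\le t_S$ we have $|t-\theta|\le\theta$. The difference between $\chi(t)$ and $e^{-iH_C(t-\theta)}\chi(\theta)$ is radiated from site $r$ between the times $t$ and $\theta$. By \eqref{eq:cone} and \eqref{eq:weak}, it is negligible at $s$ and its neighbours. A further use of \eqref{eq:weak} gives \eqref{eq:overlap}.

To bound $\|\xi_s\|$, split the true field as $\psi=\psi^{(s)}+\psi^{(r)}$ according to the source. Then $\|\xi_s\|=\|\psi^{(s)}(t_S)\|$, and
\begin{equation}\label{eq:normdrift}
\frac d{dt}\Big(\|\psi^{(s)}\|^2+|c_s|^2\Big)=-2\im\Big(u_s\overline{\psi^{(r)}_s}\Big).
\end{equation}
For $t\le2\theta$ and $|n-s|\le1$, consider
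\[
\psi^{(r)}_n(t)=-i\int_0^t\bra ne^{-iH_C(t-t')}\ket r\,u_r(t')\,dt' .
\]
For $t'\le\theta$, the true field near $r$ is negligible. For $t'\ge\theta$, the propagator and its derivative are negligible. So \eqref{eq:weak} shows that $\psi_n^{(r)}$ is negligible, and therefore $\dot\psi^{(r)}_s$ is too. By \eqref{eq:weak} once more, the integral of \eqref{eq:normdrift} over $[0,t_S]$ is negligible. This gives the required bound on $\|\xi_s\|$.

\subsection{Unfolding the array}

Extend each field to an odd function on the ring $\mathbb Z_{2M}$ by $\ket n\mapsto\ket n-\ket{-n}$. On the ring, $H_C$ acts on $e^{ikn}$ as $2\cos k$, with group velocity $-2\sin k$. An odd function is determined by its right-moving half, which we select with a smooth filter.

Fix a smooth real function $\Theta$ with $\Theta(x)=0$ for $x\le-1$ and $\Theta(x)^2+\Theta(-x)^2=1$. Let $W$ be the odd extension followed by the Fourier multiplier $\varphi(k)=\Theta(-\sqrt M\sin k)$. The map $W$ is an isometry, since $\varphi(k)^2+\varphi(-k)^2=1$. In particular, the band-edge modes are retained. We have
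\begin{equation}\label{eq:kernel}
We^{-iH_Ct}\ket n=\sum_{y\in\mathbb Z}K_t(y)\big(\ket{n+y}-\ket{-n+y}\big),\quad
K_t(y)=\int_{-\pi}^{\pi}\!\varphi(k)e^{i(ky-2t\cos k)}\frac{dk}{2\pi}.
\end{equation}

Let $|t|\le M$, and suppose that $y$ is at distance $\ell\ge L$ from the segment joining $0$ and $2t$. On the support of $\varphi$, the velocity lies in $[-2/\sqrt M,2]$. The derivative of the phase therefore has modulus at least $\ell-2\sqrt M\ge\ell/2$ for large $M$. Its higher derivatives are at most $2M$, and $\varphi^{(n)}=O(M^{n/2})$. Since $M/\ell\le\sqrt M$, repeated integration by parts gives
\begin{equation}\label{eq:kernelbound}
|K_t(y)|+|\partial_tK_t(y)|\le C_n(\sqrt M/\ell)^n\qquad\text{for every }n .
\end{equation}

Put $t_+=\max(0,t_S-t_R)$ and define two arcs of the ring,
\[
I_s=-s+[-2t_+-L,\ 2t_R+L],\qquad I_r=-r+[-2(T-t_R)-L,\ L].
\]
Insert \eqref{eq:kernel} into \eqref{eq:overlap}. By \eqref{eq:weak} and \eqref{eq:kernelbound}, the terms with $y$ outside the intervals in square brackets have a negligible sum. Thus $W\xi_j$ is within a negligible distance of
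\begin{equation}
V_j=\operatorname{span}\{\ket{x+2j}-\ket x:\ x\in I_j\},\qquad j=s,r .
\end{equation}

The two gaps between the arcs have lengths
\begin{equation}\label{eq:twogaps}
d-2t_+-2L\qquad\text{and}\qquad 2M-d-2T-2L .
\end{equation}
Here $t_+=0$ in the sequential case, and $2t_+=\max(0,2T-2d+4L)$ in the general case. Both gaps are therefore at least $\Delta-6L\ge\Delta/2$. The second gap closes when $T$ approaches $T_*$, which is the origin of \eqref{eq:Tstar}.

\subsection{The angle between the subspaces}

Since $W$ is an isometry, the following lemma completes the proof of Theorem~\ref{th:limit}. The map used in it is a double rotation \cite{Suzuki} with two holes. A similar combinatorics of two shifts underlies the periodicity theorem of Fine and Wilf \cite{FW}.

\begin{lemma}
If both gaps between $I_s$ and $I_r$ are at least $\Delta/2$, then all unit vectors $\phi_s\in V_s$ and $\phi_r\in V_r$ satisfy $|\langle\phi_r,\phi_s\rangle|\le1-(D_m/m)^3/32$.
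\end{lemma}

\begin{proof}
We may assume $D_m>0$. On $I=I_s\cup I_r$, define $\Phi(x)=x+2j$ for $x\in I_j$. We first show that every orbit leaves $I$.

Suppose that $x_0,\dots,x_{n-1}$ are consecutive points of an orbit, all in $I$, with $n>m$. Two of the points $x_0,\dots,x_m$ are at distance at most $2M/(m+1)<\Delta/2$. Write $x_{i+\ell}-x_i\equiv h\pmod{2M}$, with $\ell\ge1$, $i+\ell\le m$ and $|h|<\Delta/2$. The shift $h$ is congruent to $2(n_1s+n_2r)$ with $n_1+n_2=\ell$, so $|h|\ge2MD_m$.

Points of $I$ at distance less than $\Delta/2$ lie in the same arc, and $\Phi$ moves them equally. By induction, $x_{i'+\ell}-x_{i'}\equiv h$ whenever $i'\ge i$ and $i'+\ell<n$. Hence $x_i,x_{i+\ell},x_{i+2\ell},\dots$ advance along one arc in steps of $h$. They cannot jump a gap, so there are fewer than $2M/|h|\le1/D_m$ steps. It follows that $n\le m+m/D_m$. Since $D_m\le1/2$, we obtain
\begin{equation}\label{eq:escape}
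n+1\le2m/D_m ,
\end{equation}
and this also holds when $n\le m$.

Define $E\ket x=\ket{\Phi(x)}$ for $x\in I$, and $E\ket x=0$ otherwise. Then $E^n=0$ unless \eqref{eq:escape} holds. A point has at most $n+1$ preimages under $\Phi^n$, because the total shift is fixed by the number of visits to $I_s$. Thus $\|E^n\|\le\sqrt{n+1}$, and
\[
\|(1-E)^{-1}\|\le\sum_{n\ge0}\|E^n\|\le(2m/D_m)^{3/2}.
\]

Choose the phases so that $\langle\phi_r,\phi_s\rangle\ge0$. Write $\phi_j=(E-1)X_j$ with $X_j$ supported on $I_j$. On such vectors $E$ is a translation, so $\|X_j\|\ge1/2$. The two supports are disjoint, and therefore
\[
\tfrac12\le\|X_s-X_r\|^2\le(2m/D_m)^3\,\|\phi_s-\phi_r\|^2=16(m/D_m)^3\big(1-\langle\phi_r,\phi_s\rangle\big).\qedhere
\]
\end{proof}

\subsection{The optimal time}

\begin{corollary}\label{cor}
(a) Let $s/M\to\alpha_s$ and $r/M\to\alpha_r$, with $0<\alpha_s<\alpha_r<1$. Suppose that $n_1\alpha_s+n_2\alpha_r\notin\mathbb Z$ for all nonnegative integers $n_1,n_2$, not both zero. This holds for almost every pair $(\alpha_s,\alpha_r)$. Then sequential protocols with $T/M\to\tau$ and $\bar F\to1$ exist if and only if
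\[
\tau\ge1-\tfrac12(\alpha_r-\alpha_s).
\]

(b) Fix $p\ge5$. Let $T_{\min}$ be the infimum of the durations of sequential protocols with $1-|f|\le M^{-p}$. For all but a fraction $O(M^{-1/3}\ln M)$ of the pairs $(s,r)$,
\[
|T_{\min}-T_*|\le6M^{2/3}.
\]

Both statements remain true for arbitrary protocols when the atoms are at least half the array apart, that is, when $\alpha_r-\alpha_s\ge1/2$ in (a) and $d\ge M/2$ in (b).
\end{corollary}

\begin{proof}
A protocol can always be lengthened by an idle period.

(a) Theorem~\ref{th:fast}(ii) gives existence. Below the threshold, $\Delta$ is at least a constant times $M$. Hence $m$ is bounded and $D_m$ stays away from zero, so \eqref{eq:limit} gives $\limsup|f|<1$.

(b) The upper bound is Theorem~\ref{th:fast}(i) with $\varepsilon=1/3$, which excludes a fraction $O(M^{-1/3})$ of the pairs. For the lower bound, also exclude the pairs with $d<12M^{2/3}$, and take $T=T_*-6M^{2/3}$. Then $m=\lfloor M^{1/3}/3\rfloor$. If $D_m\ne0$, then $D_m\ge1/M$, and \eqref{eq:limit} gives $1-|f|\ge M^{-4}/2>M^{-p}$ for large $M$.

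It remains to count the pairs with $D_m=0$. The congruence $n_1s+n_2r\equiv0\pmod M$ has $M\gcd(n_1,n_2,M)$ solutions. Summing over $n_1$ and $n_2$ gives at most $M\sum_{l\le m}l(m/l+1)^2=O(Mm^2\ln m)$ pairs, which is the stated fraction.

Finally, $d\ge M/2$ implies $3d-2T\ge2T_*-2T$, so the two definitions of $\Delta$ agree. In (a), they agree up to $o(M)$, which is enough.
\end{proof}

\section{Master equation: dissipation effects}\label{sec:loss}

Let each cavity leak at rate $\gamma$ into its own zero-temperature reservoir, and let each atom decay at rate $\kappa$. With $\mathcal D[X]\varrho=X\varrho X^\dagger-\frac12\{X^\dagger X,\varrho\}$, the density matrix obeys
\begin{equation}
\dot\varrho=-i[H,\varrho]+\gamma\sum_{n=1}^N\mathcal D[\hat a_n]\varrho+\kappa\sum_{j=s,r}\mathcal D[\sigma_{j-}]\varrho .
\end{equation}
The matrix $S$ is orthogonal, so the cavity term keeps its form in the normal modes. For independent reservoirs, each mode thus decays at rate $\gamma$, and not at the rate $N\gamma$ used in \cite{YR}.

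Every jump leads to the state without excitations. Equation \eqref{eq:F} therefore holds with the amplitude $\tilde f$ obtained by adding the energies $-i\gamma/2$ and $-i\kappa/2$ in \eqref{eq:motion}. With $\Gamma=\max(\gamma,\kappa)$, Duhamel's formula gives $|\tilde f-f|\le\Gamma T/2$. Hence
\begin{equation}\label{eq:lossbound}
1-\bar F\le\tfrac23(1-|f|)+\tfrac13\Gamma T .
\end{equation}

For $\gamma=\kappa=\Gamma$, we have exactly $\tilde f=e^{-\Gamma T/2}f$, and the optimum can be found. Take positions as in Corollary~\ref{cor}(a). Suppose that $\Gamma M\to0$ and that $\Gamma\ge M^{-p}$ for some fixed $p$. Restoring $A$, the least infidelity of a sequential protocol is
\begin{equation}
\inf(1-\bar F)=\big(1+o(1)\big)\,\frac{\Gamma\,(2N-|r-s|)}{6A}.
\end{equation}
The upper bound follows from \eqref{eq:lossbound} and Theorem~\ref{th:fast}. Conversely, any sequence of protocols that does as well has $|f|\to1$. Corollary~\ref{cor}(a) then forces $T\ge(1-o(1))T_*$. Inserting $|\tilde f|\le e^{-\Gamma T/2}$ in \eqref{eq:F} gives the lower bound.

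\section{Errors in procedure execution}\label{sec:err}

We return to the lossless system. Suppose that the second step starts late by a time $t_d$. In Theorem~\ref{th:exact}, the excitation waits in an exact normal mode. The delay changes only the phase of $f$, by $-\beta_qt_d$.

In Theorem~\ref{th:fast}, the stored field has negligible weight outside $|\omega-\omega_0|\le\Lambda/w$. Apart from the phase $e^{-i\omega_0t_d}$ and an error $O(M^{-p})$, the delayed amplitude is the average of $e^{-i(\omega-\omega_0)t_d}$ over the spectrum of this field. The inequality $\cos x\ge1-x^2/2$ then gives
\begin{equation}
1-|f|\le\tfrac12(\Lambda t_d/w)^2+O(M^{-p}).
\end{equation}
In case (i), delays of order $N^{1/3}/A$ are therefore harmless for large $N$.

More generally, let $H'(t)$ be any excitation-conserving error in the Hamiltonian, restricted to one excitation. By Duhamel's formula, it changes $f$ by at most $\int_0^T\|H'(t)\|\,dt$.

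\section{Discussion}

We have determined the asymptotically optimal time for flexible state transfer by atoms that interact one at a time with a uniform array. The single-mode protocol of \cite{YR} needs $T\gg N/A$ and is approximate. Keeping all the modes allows an exactly perfect transfer between any two cavities in a time $O(N/A)$. If an error below any chosen power of $1/N$ is accepted, two pulses on each atom reduce the time to $(2N-|r-s|)/2A$ at leading order. For almost all positions, no sequential protocol is faster at this order.

The optimal time decreases as the atoms move apart, and it exceeds the direct time of flight by about $(N-|r-s|)/A$. The excess is the time spent in the two outer parts of the array. Stronger couplings cannot remove it: the lower bound allows any strength, while the optimal protocol has $g\ll A$. Since only one excitation is involved, the results also hold for qubits attached to a uniform XX spin chain.

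Theorems~\ref{th:fast} and~\ref{th:limit} are asymptotic, and we have not estimated the array length at which they become accurate. Three questions remain open: the optimal time at resonant positions, the optimal time for simultaneous interaction when $|r-s|<N/2$, and the best constant for strictly zero error. The value $118$ in Theorem~\ref{th:exact} has not been optimized.

\end{document}
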